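\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathcal{P}^{+}}
\newcommand{\Pm}{\mathcal{P}^{-}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Non-transversal intersection in rough domains]{Non-transversal intersection and boundary regularity for the fully nonlinear obstacle problem in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the no-sign obstacle problem generated by an arbitrary uniformly elliptic operator, the free boundary is shown to meet the fixed boundary tangentially at every contact point where the fixed boundary has a tangent plane. In $C^1$ domains the free boundary is a $C^1$ graph near contact points. No convexity, density or Dini condition is imposed, and the optimal modulus of continuity is determined in terms of the modulus of the domain.
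\end{abstract}

\maketitle

\section{Introduction}

The contact between the free and the fixed boundary is studied for continuous solutions of
\begin{equation}\label{eq}
\begin{cases}
F(D^2u)=\chi_\Omega & \text{in } D,\\
u=0 & \text{in } B_1\setminus D,
\end{cases}
\qquad \Omega=\big(\{u\neq0\}\cup\{\nabla u\neq0\}\big)\cap D.
\end{equation}
Here $n\ge2$, $D\subset B_1\subset\R^n$ is open, and $F$ is uniformly elliptic with constants $\lambda,\Lambda$ and $F(0)=0$. The equation is understood in the viscosity sense (see \S\ref{pre}), and the free boundary is $\Gamma=\partial\Omega\cap D$. The only information on $D$ is that
\begin{equation}\label{dom}
B_1\cap\{x_n>\sigma(|x|)|x|\}\subset D\subset\{x_n\ge-\sigma(|x|)|x|\}
\end{equation}
for a non-decreasing function $\sigma:[0,1)\to[0,1]$. The class of solutions with $|u|\le M$ in sets satisfying \eqref{dom} is denoted by $P(\sigma,M)$. Associate with $\sigma$ the function $\omega=\omega_\sigma$ given by
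\begin{equation}\label{om}
\frac1{\omega(r)}=\min\Big\{1+\log\frac1r,\ \inf_{r\le s<1}\Big(\frac1{\sigma(s)}+\log\frac sr\Big)\Big\},\qquad 0<r<1,
\end{equation}
and $\omega(r)=1$ for $r\ge1$. It is the least majorant of $\sigma$ with $\omega(1)=1$ whose reciprocal is $1$-Lipschitz in $\log r$. If $\sigma(0^+)=0$, then $\omega(0^+)=0$.

When $D=B_1^+$ and $F$ is convex and $C^1$, Indrei \cite{I1} proved non-transversal intersection with an unspecified modulus, and $C^1$ regularity of $\Gamma$ if $u\ge0$ or if the coincidence set is thick. The main result below removes the assumptions on the operator and on the domain, and identifies the modulus.

\begin{thm}[Non-transversal intersection, \S\ref{sectt}]\label{tt}
There exist $\delta_0=\delta_0(n,\lambda,\Lambda)>0$ and $C=C(n,\lambda,\Lambda,M)$ such that if $\sigma\le\delta_0$, $u\in P(\sigma,M)$ and $0\in\overline\Gamma$, then
$$\Gamma\subset\{x:|x_n|\le C\omega(|x|)|x|\}.$$
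\end{thm}

If $\sigma(0^+)=0$, the condition $\sigma\le\delta_0$ is achieved by a dilation. Thus the intersection is tangential at each point of differentiability of the fixed boundary, however irregular it may be at neighboring points. The tangent plane cannot be dispensed with: if $D=\{x_n>\min(0,\kappa x_1)\}\cap B_1$ with $\kappa>0$, a multiple of $(x_n-\kappa x_1)_+^2$ is a solution whose free boundary reaches the edge at a positive angle.

\begin{thm}[Regularity, \S\ref{secreg}]\label{c1}
Let $D=\{x_n>\varphi(x')\}\cap B_1$, where $\varphi\in C^1$, $\varphi(0)=|\nabla\varphi(0)|=0$, and
\begin{equation}\label{modphi}
|\nabla\varphi(x')-\nabla\varphi(y')|\le\sigma(|x'-y'|)\qquad\text{for }|x'-y'|<1,
\end{equation}
with $\sigma\le\delta_0$ and $\sigma(0^+)=0$. Let $u\in P(\sigma,M)$ and $0\in\overline\Gamma$. There exist $r_0=r_0(n,\lambda,\Lambda,M,\sigma)>0$ and $\psi\in C^1(B'_{r_0})$, $\psi\ge\varphi$, such that in $B'_{r_0}\times(-r_0,r_0)$
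$$\Omega=\{x_n>\psi(x')\},\qquad \Gamma=\{x_n=\psi(x')>\varphi(x')\}.$$
Moreover, $\nabla\psi=\nabla\varphi$ on $\{\psi=\varphi\}$ and, with $C=C(n,\lambda,\Lambda,M)$,
$$|\nabla\psi(x')-\nabla\psi(y')|\le C\omega(|x'-y'|).$$
\end{thm}

The blow-up limits which arise in the proofs are classified under a growth condition that is weaker than quadratic.

\begin{thm}[Classification of blow-ups, \S\ref{secblow}]\label{cl}
There exists $\beta=\beta(n,\lambda,\Lambda)>0$ such that a solution in $\R^n$ with $D=\R^n_+$ and $|u|\le C(1+|x|)^{2+\beta}$ is given in $\R^n_+$ by one of
$$0,\qquad \tfrac b2(x_n-d)_+^2,\qquad x_n\big(a_0+a\cdot x'+\tfrac12a_nx_n\big).$$
In the second case $d\ge0$ and $F(be_n\otimes e_n)=1$; in the third, $F(D^2u)=1$.
\end{thm}

Finally, $\omega$ is the correct modulus for every operator, dimension and $\sigma$.

\begin{thm}[Optimality, \S\ref{secopt}]\label{opt}
There exist $c,M>0$, depending only on $n,\lambda,\Lambda$, with the following property. For every $F$, $\sigma\le\delta_0$ and $r\in(0,\frac12)$, there are a $C^{1,1}$ domain $D=\{x_n>\varphi(x')\}\cap B_1$ and a non-negative $u\in P(\sigma,M)$ with $0\in\overline\Gamma$ such that $\Gamma$ contains a point with
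$$|x'|=r,\qquad x_n\ge c\,\omega(r)r.$$
If $\sigma$ is concave, then $\varphi$ also satisfies \eqref{modphi}.
\end{thm}

The example depends on $r$, so what is shown to be optimal is the modulus for the whole class $P(\sigma,M)$. For instance, if $\sigma(r)=\delta_0(1+\log\frac1r)^{-\kappa}$, then $\omega(r)$ is comparable to $(1+\log\frac1r)^{-\min(\kappa,1)}$. In the non-Dini range $\kappa\le1$, the free boundary therefore has the same modulus as the fixed boundary, whereas additional smoothness of the domain yields no improvement.

For the Laplacian and non-negative solutions, tangential touch and $C^1$ regularity go back to Apushkinskaya and Uraltseva \cite{AU,U}. Shahgholian and Uraltseva \cite{SU} treated the no-sign problem in $C^3$ domains, and it is known that $\Gamma$ need not be $C^{1,\mathrm{Dini}}$ even when the fixed boundary is flat (see \cite{U,SU} and the discussion in \cite{I1}). Planar corners were examined in \cite{S}. For fully nonlinear operators and a flat boundary, partial results in \cite{MM} were followed by the planar case \cite{IM} and then by \cite{I1}. The superconductivity problem is considered in \cite{I2,I3} and the Alt--Phillips problem in \cite{WY}. In the interior, Zahl \cite{Z} proved that flat free boundaries of non-negative solutions are smooth for smooth non-convex $F$. To the author's knowledge, Theorems \ref{tt} and \ref{c1} are new even for the Laplacian when the fixed boundary is merely differentiable or $C^1$.

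The proof in \cite{I1} relies on $C^{1,1}$ estimates and on the fact that tangential derivatives vanish on the fixed boundary. Neither is available here. Without a Dini condition, even the boundary Lipschitz estimate and Hopf's lemma fail in general (for the latter, see \cite{AN}). Instead, the idea is to start at a free boundary point and move \emph{outward}. Suppose that $\Gamma$ has slope $\ep\gg\sigma$ at height $d$. At the scale $d/\ep$, the solution differs from a tilted half-space solution by $O(\ep^2)$, while the roughness of $\partial D$ contributes only $o(\ep^2)$. The tilted hyperplane crosses the fixed boundary, and the resulting second order correction has a logarithmic term of a definite sign. This produces another free boundary point, at a comparable scale, with slope at least $\ep+\ep^2$. Iterating, $1/\ep$ decreases at a fixed rate and eventually becomes negative, which is absurd. Convexity is not needed because the only second order estimate used is the one at a flat boundary, due to Krylov \cite{K} and, for viscosity solutions, to Silvestre and Sirakov \cite{SS}.

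\section{Preliminaries}\label{pre}

The operator satisfies $F(0)=0$ and
$$\Pm(N-N')\le F(N)-F(N')\le\Pp(N-N')$$
for all symmetric matrices, where $\mathcal P^\pm$ are the Pucci operators with constants $\lambda,\Lambda$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$. The supremum norm on a set $B$ is $\|\cdot\|_B$, $B'_r$ is the ball in $\R^{n-1}\times\{0\}$, and $w^\pm=\max(\pm w,0)$.

Let $B$ be a ball or $\R^n$, and let $D\subset B$ be open. A \emph{solution in $B$} is a function $u\in C(B)$ which vanishes in $B\setminus D$ and satisfies in the viscosity sense
$$0\le F(D^2u)\le1\ \text{ in }D,\qquad F(D^2u)=1\ \text{ in }\Omega.$$
The inequalities give $u\in C^1(D)$, so that $\Omega$ is a well-defined open set. Strong $W^{2,n}_{loc}$ solutions of \eqref{eq} are solutions in this sense \cite{CCKS}. The set $D$ is \emph{$\tau$-flat in $B$} if
$$B\cap\{x_n>\tau\}\subset D,\qquad D\cap B\subset\{x_n>-\tau\}.$$
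The rescaling $u(sx)/s^2$ preserves solutions, and rigid motions change $F$ but not $\lambda,\Lambda$.

It follows directly from \eqref{om} that $\omega$ is non-decreasing, $\sigma\le\omega\le1$, and for $0<r\le s$
\begin{equation}\label{omp}
\frac1{\omega(r)}\le\frac1{\omega(s)}+\log\frac sr,\qquad \omega(s)\le\Big(1+\log\frac sr\Big)\omega(r).
\end{equation}
Also, $r\le e^{1-1/\omega(r)}$ whenever $\omega(r)<1$.

The \emph{half-space solutions} are
$$H_{p,t}(x)=\tfrac12b(p)\,(x_n-t-p\cdot x')_+^2,\qquad F\big(b(p)\,(-p,1)\otimes(-p,1)\big)=1.$$
For $|p|\le1$, the function $b(p)$ is Lipschitz and bounded above and below by universal positive constants. Set $b=b(0)$ and $q=H_{0,0}$. Comparing coefficients on a ball where both functions are polynomials shows that if $|p|+|t|\le\frac18$ and $|p'|+|t'|\le\frac18$, then
\begin{equation}\label{norm}
C^{-1}\|H_{p,t}-H_{p',t'}\|_{B_1}\le|p-p'|+|t-t'|\le C\|H_{p,t}-H_{p',t'}\|_{B_1}.
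\end{equation}

A function is called a subsolution if $\Pp(D^2w)\ge0$ and a supersolution if $\Pm(D^2w)\le0$; the class of functions which are both is $\mathcal S$. The following known facts hold with universal $C,c>0$ and $\bar\alpha\in(0,1)$. In them, $G$ is any operator with the same structure as $F$, and $k\ge0$.

\begin{enumerate}
\item[(F1)] If $-k\le G(D^2w)\le k$ in $B_1$, then $\|w\|_{C^{1,\bar\alpha}(B_{1/2})}\le C(\|w\|_{B_1}+k)$. The same holds in half-balls up to the flat boundary, with the $C^{1,1}$ norm of the boundary data added on the right. If $G(D^2w)$ is constant, the derivatives of $w$ belong to $\mathcal S$. If $G(D^2w_1)\ge0$ and $G(D^2w_2)\le k$, then $\Pp(D^2(w_1-w_2))\ge-k$. See \cite[Chapters 5, 8]{CC} and \cite[Theorems 1.1, 1.4]{SS}; the proof of the interior estimate uses only the two inequalities.

\item[(F2)] If $w\ge0$ is continuous in $B_1$, $\Pp(D^2w)\ge-k$ in $\{w>0\}$, and $w=0$ in $\{x_n\le-\tau\}$ with $0\le\tau\le\frac18$, then $w\le C(\|w\|_{B_1}+k)(x_n+\tau)_+$ in $B_{3/4}$. This is the usual barrier estimate.

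\item[(F3)] If $w\ge0$ is a supersolution in $B_1^+$ and $|\{w\ge\kappa x_n\}\cap B^+_{1/2}|\ge\mu>0$, then $w\ge c(\mu)\kappa x_n$ in $B^+_{1/2}$. This is the weak Harnack inequality \cite[Chapter 4]{CC} combined with Hopf's barrier.

\item[(F4)] If $w\in\mathcal S$ is non-negative in $B_1^+$ and vanishes on $B_1'$, then $c\,w(\frac12e_n)x_n\le w\le Cw(\frac12e_n)x_n$ in $B^+_{1/2}$ \cite[\S2]{SS}.

\item[(F5)] If $\Pp(D^2w)\ge-k$ and $\Pm(D^2w)\le k$ in $B_1^+$, and $w=0$ on $B_1'$, then $|w-Ax_n|\le C(\|w\|_{B_1^+}+k)|x|^{1+\bar\alpha}$ for some $A\in\R$ \cite[Theorem 1.1]{SS}.

\item[(F6)] If $G(D^2w)=0$ in $B_1^+$ and $w=0$ on $B_1'$, then there is $Q=x_n(a_0+a\cdot x'+\frac12a_nx_n)$ with $G(D^2Q)=0$ and
$$|a_0|+|a|+|a_n|\le C\|w\|_{B_1^+},\qquad|w-Q|\le C\|w\|_{B_1^+}|x|^{2+\bar\alpha}$$
\cite[Theorem 1.2]{SS}. By scaling, if these hypotheses hold in all of $\R^n_+$ and $w=o(|x|^{2+\bar\alpha})$ at infinity, then $w=Q$.
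\end{enumerate}

Let $\alpha=\bar\alpha/2$. The number $\beta\in(0,\alpha/4]$ is universal, and is fixed small enough for the proofs of Lemma \ref{log} and Theorem \ref{cl}.

The following \emph{compactness property} will be used. Let $u_j$ be solutions for operators $F_j$ in balls exhausting $\R^n$, with $D_j$ being $o(1)$-flat in every fixed ball. Suppose that $u_j/N_j$ is locally uniformly bounded, where either $N_j=1$ or $N_j\to\infty$. By (F1), and by (F2) applied to $u_j^\pm$, a subsequence of $u_j/N_j$ converges locally uniformly in $\R^n$ and in $C^1_{loc}(\R^n_+)$. The limit $w$ vanishes in $\{x_n\le0\}$. If $N_j=1$, then $w$ is a solution with $D=\R^n_+$ for a limit of the $F_j$, since compact subsets of $\Omega(w)$ eventually lie in $\Omega(u_j)$. If $N_j\to\infty$, then $G(D^2w)=0$ in $\R^n_+$, where $G$ is a limit of $F_j(N_j\,\cdot)/N_j$.

\section{Non-transversal intersection and blow-ups}

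\subsection{Technical tools}

Part (i) of the first lemma is the classical non-degeneracy property (cf.\ \cite{CKS}). A perturbation similar to the one in part (ii) appears in \cite{IS}.

\begin{lem}\label{nd}
Let $u$ be a solution.\\
(i) If $y\in\overline\Omega$ and $\overline{B_r(y)}\subset D$, then $\max_{\partial B_r(y)}u\ge u(y)+r^2/(4n\Lambda)$.\\
(ii) If $D\setminus\Omega$ has empty interior, then $F(D^2u)=1$ in $D$.
\end{lem}

\begin{proof}
(i) By continuity one may assume $y\in\Omega$. The function $u-|x-y|^2/(4n\Lambda)$ has no interior maximum. In $\Omega$ this is excluded by the equation, and outside $\Omega$ the condition $\nabla u=0$ would force $x=y$.

(ii) Otherwise there is a quadratic polynomial $P$, with $F(D^2P)<1$ and $D^2P$ invertible, such that $u-P$ has a strict local maximum at some $x^0\in D$. For small $\xi\in\R^n$, the function $u-P-\xi\cdot x$ has a local maximum at a point $x^\xi$ near $x^0$. Necessarily $x^\xi\notin\Omega$, and so $\nabla P(x^\xi)=-\xi$. The points $x^\xi$ therefore fill a neighborhood of $x^0$, a contradiction.
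\end{proof}

\begin{lem}\label{up}
Let $u$ be a solution in $B_1$ and $|p|+|t|\le\frac18$. If $u\le H_{p,t}+\eta$ in $B_1$ and $\eta>0$ is universally small, then $u\le H_{p,t-C\eta}$ in $B_{3/4}$.
\end{lem}

\begin{proof}
Fix $y\in B_{3/4}$, let $A=64n\Lambda/\lambda$ and $K=2A/b(p)$, and set
$$V=\tfrac12(b(p)-A\eta)(x_n-t-p\cdot x'+K\eta)_+^2+16\eta|x-y|^2.$$
For small $\eta$ the first term is at least $H_{p,t}$ in $B_1$, so $V\ge u$ on $\partial B_{1/4}(y)$. At each point, $V$ is touched from above by one of its two quadratic pieces, and both pieces satisfy $F(D^2\,\cdot)<1$. At a positive maximum of $u-V$ one would have $u>0$, contradicting the equation in $\Omega$. Hence $u(y)\le V(y)\le H_{p,t-K\eta}(y)$.
\end{proof}

The next lemma shows that a $\tau$-flat boundary perturbs the solution only at order $\tau^2$.

\begin{lem}\label{app}
Let $u$ be a solution in $B_1$, where $D$ is $\tau$-flat, $\|u-q\|_{B_1}\le\tau$, and $\tau$ is universally small.\\
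(i) $|u-q|\le C\tau(|x_n|+\tau)$ in $B_{3/4}$. In particular, $u>0$ in $B_{3/4}\cap\{x_n\ge C\tau\}$.\\
(ii) If $|p|+|t|\le\frac18$ and $E:=\|u-H_{p,t}\|_{B_1}\le\tau$, then there are $p',t'$ with $|p'|+|t'|\le C\tau$ and
$$|u-H_{p',t'}|\le C\big(E|x|^{2+\bar\alpha}+\tau^2\big)\quad\text{in }B_{1/4}.$$
\end{lem}

\begin{proof}
(i) The upper bound follows from Lemma \ref{up}. For the lower bound, apply (F2) to the function which equals $(\frac b2x_n^2-u-\frac b2\tau^2)_+$ in $D$ and vanishes elsewhere. It is continuous, and it is a subsolution because $F(D^2u)\le1$.

(ii) Let $H=H_{p,t}$. By \eqref{norm}, $|p|+|t|\le C\tau$. Choose $s=C_1\tau$ so that in $B_{3/4}\cap\{x_n\ge s\}$ the function $u$ is positive and $H$ is a polynomial. In $B_{3/4}\cap\{x_n\le s\}$ one has $|u|+H\le C_2\tau^2$. In the half-ball $se_n+B^+_{1/2}$, the function $w=u-H$ solves $G(D^2w)=0$ with $G(N)=F(D^2H+N)-1$. Let $\tilde w$ solve the same equation there with boundary data $(w-C_2\tau^2)^+-(w+C_2\tau^2)^-$. Then $\tilde w$ vanishes on the flat part, $|\tilde w|\le E$, and $|w-\tilde w|\le C_2\tau^2$. Let $Q$ be the polynomial given by (F6) for $\tilde w(\cdot+se_n)$. Its coefficients are $O(E)$, and
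$$|u-H-Q(\cdot-se_n)|\le C\big(E|x|^{2+\bar\alpha}+\tau^2\big)\quad\text{in }B_{1/4}\cap\{x_n\ge s\}.$$
Set $p'=p-a/b$ and $t'=t-a_0/b$. The coefficients of the polynomials
$$H+Q(\cdot-se_n)\qquad\text{and}\qquad\tfrac12(b(p)+a_n)(x_n-t'-p'\cdot x')^2$$
differ by $O(\tau^2)$. The first satisfies $F(D^2\,\cdot)=1$, so ellipticity yields $b(p)+a_n=b(p')+O(\tau^2)$. This proves the estimate for $x_n\ge s$. For $x_n\le s$, both $u$ and $H_{p',t'}$ are $O(\tau^2)$.
\end{proof}

Iterating Lemma \ref{app} gives an interior improvement of flatness, in the spirit of \cite{DS}. For smooth $F$ and $u\ge0$, stronger conclusions are proved in \cite{Z}. The version needed here, which is linear in the flatness, is included with its proof.

\begin{prop}\label{flat}
Let $u$ be a solution with $D=B_1$ and $\|u-H_{p,t}\|_{B_1}\le\eta$, where $|p|+|t|+\eta$ is universally small. Then there is $\psi$ with
$$\|\psi-t-p\cdot x'\|_{C^{1,\alpha}(B'_{1/4})}\le C\eta$$
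such that, in $B_{1/4}$, $u>0$ above the graph of $\psi$ and $u=0$ below it. If $z\in\Gamma\cap B_{1/4}$ and $H_z$ is the half-space solution whose free boundary is tangent to $\Gamma$ at $z$, then
\begin{equation}\label{exp}
|u-H_z|\le C\eta|x-z|^{2+\alpha}\quad\text{in }B_{1/4}(z).
\end{equation}
\end{prop}

\begin{proof}
First suppose that $H=q$ and $\|u-H\|_{B_1}\le\eta$. By Lemma \ref{up}, $u\le0$ in $B_{3/4}\cap\{x_n<-C\eta\}$, and by Lemma \ref{nd}(i), $u$ vanishes near $-\frac12e_n$. Since $u$ is a subsolution, the strong maximum principle gives $u=0$ in $B_{3/4}\cap\{x_n\le-C\eta\}$. Thus $u$ is a solution in $B_{3/4}$ for the $C\eta$-flat set $\{x_n>-C\eta\}$, and Lemma \ref{app} applies. After a rigid motion, this proves the following.

\smallskip
$(*)$ If $\|u-H\|_{B_1}\le\eta$ for a half-space solution $H$ whose hyperplane $\Pi$ is within $\frac1{100}$ of the origin, then in $B_{1/2}$ one has $u=0$ at distance at least $C\eta$ below $\Pi$, and $u>0$ at distance at least $C\eta$ above $\Pi$.
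\smallskip

Let $z\in\Gamma\cap B_{1/2}$, $r_k=\theta^k/4$ and $\eta_k=C_0\eta\theta^{k\alpha}$. It is claimed that there are half-space solutions $H_k$, with hyperplanes through $z$, such that $\|u-H_k\|_{B_{r_k}(z)}\le\eta_kr_k^2$. For $k=0$, translate $H_{p,t}$ and use $(*)$. Given $H_k$, normalize so that $z=0$, $r_k=1$ and $H_k=q$. By the first paragraph and Lemma \ref{app}(ii), there is $H'$, with hyperplane within $C\eta_k$ of the origin, such that
$$\theta^{-2}\|u-H'\|_{B_\theta}\le\eta':=C(\theta^{\bar\alpha}\eta_k+\theta^{-2}\eta_k^2).$$
By $(*)$ in $B_\theta$, this hyperplane is within $C\eta'\theta$ of the origin. Translating it to the origin changes $\eta'$ by a universal factor. The claim follows by choosing $\theta$, and then $\eta$, small.

By \eqref{norm}, the normals of $H_k$ and $H_{k+1}$ differ by at most $C\eta_k$. Hence $H_k$ converges to a half-space solution $H_z$ satisfying \eqref{exp}, whose normal $\nu_z$ is within $C\eta$ of that of $H_{p,t}$. Applying $(*)$ at every scale shows that in $B_{1/8}(z)$
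$$u>0\ \text{ if }\nu_z\cdot(x-z)>C\eta|x-z|^{1+\alpha},\qquad u=0\ \text{ if }\nu_z\cdot(x-z)<-C\eta|x-z|^{1+\alpha}.$$
Together with $(*)$, this implies that each vertical line over $B'_{3/8}$ meets $\Gamma\cap B_{1/2}$ exactly once. The resulting function $\psi$ has a $C^{1,\alpha}$ expansion with constant $C\eta$ at every point, and the proposition follows.
\end{proof}

The last tool supplies the logarithmic term mentioned in the introduction. The normal derivatives in its statement exist by (F5).

\begin{lem}\label{log}
Let $v\in C(\overline{\R^n_+})$ belong to $\mathcal S$ in $\R^n_+$, with $|v|\le C(1+|x|)^{1+2\beta}$ and $v=b(1+x_1)^-$ on $\{x_n=0\}$. If $\beta$ is universally small, then
$$\inf\{\partial_nv(ke_1):k=2,3,\dots\}=-\infty.$$
\end{lem}

\begin{proof}
Let $m(R)=\sup_{B_R^+}(-v/x_n)$. By (F2) applied to $v^-$, one has $m(R)\le CR^{2\beta}$ for $R\ge1$. The function $V=v+m(R)x_n$ belongs to $\mathcal S$ and is non-negative in $B_R^+$. For $R\ge16$ it is at least $bR/16$ on $B'_{R/8}(-\frac R4e_1)$. Applying (F2) to $(bR/16-V)^+$ shows that $V\ge bR/32$ in a concentric half-ball of radius $cR$. By (F3), $V\ge cx_n$ in $B^+_{R/2}$. Hence $m(R/2)\le m(R)-c$, and so $m(R)\to\infty$.

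Suppose that the infimum is finite, and let $R=4k$ with $k$ large. Then $\partial_nV(ke_1)\ge m(R)/2$ and $V=0$ on $B'_{R/8}(ke_1)$. By (F4), $V\ge cm(R)x_n$ in $B^+_{R/16}(ke_1)$. By (F3), $m(R/2)\le(1-c)m(R)$ with $c$ universal. For small $\beta$ this contradicts the growth of $m$.
\end{proof}

\subsection{Theorem \ref{cl} and blow-ups}\label{secblow}

In the following proof, the weak Harnack inequality plays the role that the monotonicity formula of \cite{ACF} has in \cite{SU}. The idea of sliding a ball of the coincidence set in a direction of monotonicity is taken from \cite{I1}.

\begin{proof}[Proof of Theorem \ref{cl}]
If $\R^n_+\setminus\Omega$ has empty interior, Lemma \ref{nd}(ii) and (F6), applied to $u-q$, give the third alternative. Suppose therefore that $u=0$ in a ball $B\subset\R^n_+$ with center $z$.

Let $e\perp e_n$ be a unit vector and $v=\partial_eu$. By (F1), $v$ is continuous up to the boundary, $|v|\le C(1+|x|)^{1+\beta}$, and $v\in\mathcal S$ in $\Omega$. Since $v=0$ outside $\Omega$, the functions $v^\pm$ are subsolutions. By (F2),
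$$m^\pm(R):=\sup_{B_R^+}\frac{v^\pm}{x_n}\le CR^\beta\qquad(R\ge1).$$
Applying (F3) to $m^\pm(R)x_n-v^\pm$ gives
\begin{equation}\label{dec}
\big|\{v^\pm\le\tfrac12m^\pm(R)x_n\}\cap B^+_{R/2}\big|\ge\mu R^n\ \Longrightarrow\ m^\pm(R/2)\le(1-c(\mu))\,m^\pm(R).
\end{equation}
One of $v^\pm$ vanishes on at least half of $B^+_{R/2}$. Thus the product $m^+m^-$ decreases by a universal factor when $R$ is halved. For small $\beta$ this forces $m^+m^-\equiv0$. After replacing $e$ by $-e$ if necessary, $v\ge0$.

Assume that $v\not\equiv0$, and write $m=m^+$. Then $m(R)\ge m_0>0$ for large $R$. By monotonicity, $u\le0$ in the half-cylinder $\bigcup_{s\ge0}(B-se)$, and by the strong maximum principle $u=0$ there. For large $R$, let $t=R/8$ and
$$U(x)=u(x+te)-u(x)=\int_0^tv(x+se)\,ds.$$
Then $0\le U\le m(R)tx_n$ in $B^+_{3R/4}$, $\Pp(D^2U)\ge-1$, $\Pm(D^2U)\le1$, and $U(z-te)=0$. Let $y$ be the projection of $z-te$ onto $\{x_n=0\}$. By (F5) in $B^+_{R/2}(y)$,
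$$|U-Ax_n|\le C(m(R)+1)R^{1-\bar\alpha}|x-y|^{1+\bar\alpha}.$$
Evaluating at $z-te$ gives $|A|\le C(m(R)+1)R^{1-\bar\alpha}z_n^{\bar\alpha}$. Consequently there is $\rho>0$, depending only on $m_0,n,\lambda,\Lambda$, such that for large $R$
$$U\le\tfrac14m(R)tx_n\quad\text{in }B_{\rho R}(y)\cap\{x_n>\rho R/2\}.$$
For each $x$ in this set, $v(x+se)\le\frac12m(R)x_n$ for at least half of the values $s\in(0,t)$. By Fubini's theorem, \eqref{dec} applies with $\mu=c\rho^n$. It follows that $m(R)\to\infty$. One may therefore take $m_0=1$, and then $m(R/2)\le(1-c)m(R)$ for all large $R$ with $c$ universal. This contradicts $m(R)\le CR^\beta$ if $\beta$ is small.

Thus $u$ depends only on $x_n$. It is convex in $x_n\ge0$, and it vanishes at $0$ and on an interval. Hence either $u\equiv0$, or $u=0$ on a maximal interval $[0,d]$ and $u''=b$ beyond it.
\end{proof}

The classification yields a growth estimate which replaces $C^{1,1}$ regularity. The proof is a blow-up argument of the type used in \cite{Si}.

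\begin{lem}\label{gr}
There is a universal $\delta_1>0$ with the following property. Let $u$ be a solution in $B_{s_1}$ and $T(s)=s^{-2}\|u-q\|_{B_s}$. Suppose that, for $r\le s\le s_1$, $D$ is $sf(s)$-flat in $B_s$ with $f(s)\le\delta_1$. Then
$$\sup_{r\le s\le s_1}\frac{T(s)}{s^\beta}\le C\Big(\frac{T(r)}{r^\beta}+\frac{T(s_1)}{s_1^\beta}+\sup_{r\le s\le s_1}\frac{f(s)}{s^\beta}\Big).$$
\end{lem}

\begin{proof}
It is first shown that there is a universal $K>1$ such that the following holds for every $\tau>0$: if $u$ is a solution in $B_K$, $D$ is $K^{-1}\min(\tau,1)$-flat in $B_K$, and $T(R)\le\tau R^\beta$ for $K^{-1}\le R\le K$, then $T(1)\le\tau/2$.

Consider counterexamples $u_j$ with $K_j\to\infty$ and $\tau_j\to\tau\in[0,\infty]$. If $0<\tau<\infty$, a subsequence converges to one of the functions $u_0$ in Theorem \ref{cl}, and $\|u_0-q\|_{B_R}\le\tau R^{2+\beta}$ for all $R>0$. Letting $R\to0$ shows that $u_0=q$, which contradicts $T_j(1)>\tau_j/2$. If $\tau=\infty$, then $u_j/\tau_j$ converges to a polynomial as in (F6) which is $O(|x|^{2+\beta})$ at the origin. It must vanish, which is again a contradiction. If $\tau=0$, apply Lemma \ref{app}(ii) in $B_R$ for a fixed $R\ge4$. This gives half-space solutions $H_j$, with parameters tending to zero, such that
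$$\|u_j-H_j\|_{B_1}\le C\tau_j\big(R^{\beta-\bar\alpha}+o(1)\big).$$
For fixed $\rho<1$, \eqref{norm} implies
$$\|H_j-q\|_{B_1}\le C\rho^{-2}\|H_j-q\|_{B_\rho}\le C\tau_j\big(\rho^\beta+\rho^{-2}R^{\beta-\bar\alpha}+o(1)\big).$$
Choosing $\rho$ small and then $R$ large yields $T_j(1)\le\tau_j/2$, a contradiction.

Now let $\delta_1=K^{-2}$ and $N=\sup_{r/K\le s\le s_1}s^{-\beta}T(s)$, which may be assumed positive. Choose $s$ with $s^{-\beta}T(s)>N/2$. If $s\le r$ or $s\ge s_1/K$, then $N$ is bounded by the first or the second term in the statement. Otherwise $u(sx)/s^2$, with $\tau=s^\beta N$, satisfies the growth hypothesis above but not the conclusion. Hence $Kf(Ks)>K^{-1}\min(\tau,1)$. Since $f\le K^{-2}$, this gives $N\le K^2s^{-\beta}f(Ks)$.
\end{proof}

For the rest of this section, $u\in P(\sigma,M)$ and $\sigma\le\delta_1/2$. Consider a point $x^0\in\Gamma$ and a number $\rho$ such that
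\begin{equation}\label{det}
\rho\ge|x^0|/2,\qquad d:=x_n^0\ge L\rho\,\omega(\rho).
\end{equation}
Let $\bar x=((x^0)',0)$. Since $d\le2\rho$, one has $\omega(\rho)\le2/L$; thus $\rho\to0$ as $L\to\infty$. For $s\le\frac12$, the set $D$ is $sf(s)$-flat in $B_s(\bar x)$, where $sf(s)=(|x^0|+s)\,\sigma(|x^0|+s)$. By \eqref{omp}, if $L$ is large then
\begin{equation}\label{fl}
sf(s)\le C\frac dL\Big(1+\frac s\rho\Big)^{1+\beta},\qquad f(s)\le\delta_1\quad\text{for }d\le s\le\tfrac12.
\end{equation}
For the second inequality, use the first when $s\le|x^0|$, and use $\sigma\le\delta_1/2$ when $s\ge|x^0|$.

\begin{prop}\label{blow}
For every $\eta>0$ there is $L=L(\eta,n,\lambda,\Lambda,M)$ such that \eqref{det} implies
$$\|u-H_{0,d}\|_{B_{d/\eta}(\bar x)}\le\eta d^2.$$
\end{prop}

\begin{proof}
Consider a sequence of configurations with $L_j\to\infty$, and let $\tilde u_j(x)=d_j^{-2}u_j(\bar x^j+d_jx)$. Since $\rho_j\ge d_j/2$, \eqref{fl} shows that the rescaled sets are $o(1)$-flat in every fixed ball. Lemma \ref{gr}, centered at $\bar x^j$ with $r=2d_j$ and $s_1=\frac12$, gives
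$$\|\tilde u_j-q\|_{B_R}\le CR^{2+\beta}(N_j+o(1))\quad\text{for }2\le R\le\frac1{2d_j},\qquad N_j:=\|\tilde u_j-q\|_{B_2}.$$
Note that $\tilde u_j(e_n)=|\nabla\tilde u_j(e_n)|=0$. A polynomial $x_n(a_0+a\cdot x'+\frac12a_nx_n)$ which vanishes together with its gradient at $e_n$ is identically zero. If $N_j\to\infty$ along a subsequence, then $\tilde u_j/N_j$ would converge to a non-zero polynomial of this kind, by (F6). Thus $N_j$ is bounded.

Every limit $u_0$ of $\tilde u_j$ is therefore one of the functions in Theorem \ref{cl}, and it is either $0$ or $H_{0,t}$ with $t\ge1$. By Lemma \ref{nd}(i), $u_0$ does not vanish identically near $e_n$. Hence $u_0=H_{0,1}$.
\end{proof}

\begin{cor}\label{loc}
If \eqref{det} holds with $L\ge L_0(n,\lambda,\Lambda,M)$, then the following statements are true.\\
(i) In $B_{d/8}(x^0)$, $\Gamma$ is the graph of a function $\psi$, with $u>0$ above it and $u=0$ below it. The quantity $\|\nabla\psi\|_\infty+d^\alpha[\nabla\psi]_{C^\alpha}$ is at most $1$, and it tends to zero as $L\to\infty$.\\
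(ii) Let $Z=\{|x'-(x^0)'|<d,\ -d<x_n<\frac{15}{16}d\}$. In each component of $D\cap Z$, either $u\equiv0$ or $u<0$. In particular, $\Gamma\cap Z=\emptyset$.
\end{cor}

\begin{proof}
By \eqref{fl}, $B_{d/2}(x^0)\subset D$, so (i) follows from Propositions \ref{blow} and \ref{flat}. Lemma \ref{up} in $B_{16d}(\bar x)$ gives $u\le0$ in $Z$, and (ii) follows from the strong maximum principle.
\end{proof}

\subsection{Theorem \ref{tt}}\label{sectt}

Suppose that $x\in\Gamma$, $x_n>0$, and that $\Gamma$ is a $C^1$ graph $\{x_n=\psi(x')\}$ near $x$ with $\nabla\psi(x')\ne0$. Define
$$\ep(x)=|\nabla\psi(x')|,\qquad\gamma(x)=\min\Big\{\ep(x),\frac{2x_n}{|x|}\Big\},\qquad\rho(x)=\frac{x_n}{\gamma(x)}.$$
Such a point is called \emph{$L$-steep} if $\gamma(x)\ge L\omega(\rho(x))$. An $L$-steep point satisfies \eqref{det} with $\rho=\rho(x)$. The next lemma is the main step of the paper.

\begin{lem}\label{step}
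There are $L_*,K>1$, depending only on $n,\lambda,\Lambda,M$, such that for every $L_*$-steep point $x^0$ there is $z\in\Gamma$ with
$$\gamma(z)\ge\gamma(x^0)+\gamma(x^0)^2,\qquad\rho(z)\le K\rho(x^0).$$
\end{lem}

\begin{proof}
Suppose that the statement fails with $L_*=K=j$ for every $j$. The index $j$ is suppressed, subsequences are taken freely, and $o(1)$ refers to $j\to\infty$. Write $L=j$, $d=x_n^0$, and let $\ep,\gamma,\rho$ be the values at $x^0$. By Corollary \ref{loc}, $\ep\to0$. After a rotation in $x'$, $\nabla\psi((x^0)')=\ep e_1$. In Steps 1--5 the origin is moved to $\bar x$.

\smallskip
\emph{Step 1: the choice of scale.} Let $C_1$ be a universal constant such that $\|H_{p,t}-q\|_{B_1}\le C_1(|p|+|t|)$ for small $p,t$, and let $A=2C_1+2b+1$. Let $\ell$ be the largest number in $[d,d/\ep]$ such that
$$\|u-q\|_{B_s}\le Ads\qquad\text{for all }s\in[d,\ell].$$
Since $\|H_{0,d}-q\|_{B_s}\le bds$, Proposition \ref{blow} shows that $\ell$ is well defined and that $\delta:=d/\ell\to0$. Moreover, $\delta\ge\ep$ and
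$$\ell\le\rho\le e^{1-L/\ep}\le e^{1-L/\delta}.$$
In particular, $\ell^\beta=o(\delta^2)$. Since $T(\ell)\le A\delta$, Lemma \ref{gr} and \eqref{fl} yield
\begin{equation}\label{first}
\tau(s):=T(s)+f(s)\le C\delta(s/\ell)^\beta\qquad\text{for }\ell\le s\le\tfrac12.
\end{equation}

\emph{Step 2: approximation to second order.} Let $E(s)$ be the minimum of $s^{-2}\|u-H_{p,t}\|_{B_s}$ over $|p|+|t|/s\le\frac18$. For a small universal $\theta$,
$$E(\theta s)\le\theta^\alpha E(s)+C\tau(s)^2.$$
If $\tau(s)$ is below a universal threshold, this follows from Lemma \ref{app}(ii). Otherwise it follows from $E(\theta s)\le\theta^{-2}T(s)$. Iterating, and using \eqref{first} and $2\beta<\alpha$, gives
$$E(s)\le C(M+1)s^\alpha+C\delta^2(s/\ell)^{2\beta}\le C\delta^2(s/\ell)^{2\beta}\qquad\text{for }\ell\le s\le\tfrac12.$$

Now rescale so that $\ell=1$. Then $x^0=\delta e_n$, and by \eqref{fl} the set $D$ is $o(\delta)$-flat in every fixed ball. Let $(p_R,t_R)$ be a minimizer for $E(R)$. For fixed $R\ge1$ and large $j$, \eqref{norm} gives $|p_R|+|t_R|/R\le C\delta R^\beta$ and
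$$|p_{2R}-p_R|+|t_{2R}-t_R|/R\le C\delta^2R^{2\beta}.$$
Let $H=H_{p,t}$ be the minimizer for $R=1$. Summing over dyadic radii shows that $|p|+|t|\le C\delta$ and
\begin{equation}\label{second}
\|u-H\|_{B_R}\le C\delta^2R^{2+2\beta}\qquad\text{for each fixed }R\ge1\text{ and all large }j,
\end{equation}
where $C$ is independent of $R$.

Let $t/\delta\to t_\infty$ and $p/\delta\to p_\infty$; from now on $b$ in a limiting formula denotes the limit of $b_j$. Evaluate \eqref{second} at $k\delta e_n$ and use Proposition \ref{blow}. This gives $|(k-1)^2-(k-t_\infty)^2|\le C$ for all large $k$, so $t_\infty=1$. Set $h(x')=1+p_\infty\cdot x'$.

\smallskip
\emph{Step 3: the free boundary over $\{h>0\}$.} Fix $R\ge1$ and $\eta\in(0,\frac12)$. By \eqref{second} and Lemma \ref{up}, $u\le0$ in the convex set
$$\{x\in B_R:\ \eta\delta<x_n<t+p\cdot x'-C_R\delta^2\}.$$
For large $j$ this set lies in $D$ and contains $\frac{29}{32}\delta e_n$, where $u=0$ by Corollary \ref{loc}(i). By the strong maximum principle, $u$ vanishes in the whole set.

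Let $y=(y',0)$ with $h(y')>0$, and choose $r,\eta$ such that $h\ge3\eta$ in $B'_r(y)$. Then $u\chi_{\{x_n>2\eta\delta\}}$ is a solution in $B_r(y)$ for the set $D=B_r(y)$, and it is within $C_y\delta^2$ of $H$. Proposition \ref{flat} gives a point $z^y\in\Gamma$ over $y'$, near which $\Gamma$ is a $C^1$ graph, and a tangent half-space solution $H^y=H_{p^y,t^y}$ such that
\begin{equation}\label{tan}
|p^y-p|+|t^y-t|\le C_y\delta^2,\qquad|u-H^y|\le C_y\delta^2|x-z^y|^{2+\alpha}.
\end{equation}
The second inequality holds in $B_{r/8}(y)\cap\{x_n>2\eta\delta\}$. Also $z^y_n=\delta(h(y')+o(1))$.

For $y=0$ one has $z^y=x^0$, and therefore
\begin{equation}\label{pe}
|p-\ep e_1|\le C_0\delta^2.
\end{equation}
If the scale in Step 1 were smaller than $d/\ep$, then by its maximality
$$A\delta=\|u-q\|_{B_1}\le C_1(|p|+|t|)+C\delta^2\le(2C_1+o(1))\delta,$$
contrary to the choice of $A$. Hence $\delta=\ep$ and $h=1+x_1$.

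\smallskip
\emph{Step 4: the limiting problem.} Let $W_j=(u-H)/\delta^2$. By \eqref{second}, on each compact subset of $\R^n_+$ and for large $j$, the function $u$ is positive and $H$ is a polynomial. There $W_j$ solves $G_j(D^2W_j)=0$, where $G_j(N)=\delta^{-2}(F(D^2H+\delta^2N)-1)$. Thus $W_j\to W$ in $C^1_{loc}(\R^n_+)$, with
$$G(D^2W)=0,\qquad|W|\le C(1+|x|)^{2+2\beta}.$$
It is claimed that $W$ attains continuously the boundary values
$$g=-\tfrac b2(h^-)^2.$$

If $h(y')>0$, then \eqref{tan} gives $|W|\le C_y|x-y|$ near $y$, as required. Let $h(y')\le0$ and $r\in(0,1)$. Set $P=\frac12b(p)(x_n-t-p\cdot x')^2$ and $\widetilde W_j=(u-P)/\delta^2$. In $D\cap B_r(y)$ the function $\widetilde W_j$ is bounded by $C_y$ and equals $W_j$ for $x_n\ge C_y\delta$. It is a supersolution there, and it is a subsolution where $u>0$. Since $D$ is $o(\delta)$-flat,
$$\delta^{-2}P=\tfrac b2h^2+o(1)\ \text{ on }\partial D\cap B_r(y),\qquad\delta^{-2}P\ge\tfrac b2(h^-)^2-o(1)\ \text{ in }\overline D\cap B_r(y).$$
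Consequently, with $\kappa=C_yr+o(1)$, one has $\widetilde W_j\ge g(y)-\kappa$ on $\partial D\cap B_r(y)$, and $\widetilde W_j\le g(y)+\kappa$ at all points of $\overline D\cap B_r(y)$ where $u\le0$. Therefore (F2) applies in $B_r(y)$ to
$$(\widetilde W_j-g(y)-\kappa)^+\qquad\text{and}\qquad(g(y)-\kappa-\widetilde W_j)^+,$$
extended by zero outside $D$. In the limit, $|W-g(y)|\le C_y(r+x_n/r)$ in $B^+_{r/2}(y)$. Since $r$ is arbitrary, the claim follows.

\smallskip
\emph{Step 5: the slope increases.} Since $g\in C^{1,1}$, (F1) shows that $v=\partial_1W$ satisfies the hypotheses of Lemma \ref{log}. For an integer $k\ge2$ let $y=ke_1$, and let $\kappa_k=\lim(p_1^y-p_1)/\delta^2$, which exists along a diagonal subsequence by \eqref{tan}. For $\xi=e_1+p_1^ye_n$,
$$\partial_\xi H^y=0,\qquad\partial_\xi H=b(p)(p_1^y-p_1)(x_n-t-p\cdot x')_+.$$
Fix a small $s>0$. By \eqref{tan} and the interior gradient estimate, $|\nabla(u-H^y)|\le C_y\delta^2s^{1+\alpha}$ at $y+se_n$ for large $j$. Since $\delta^2\partial_\xi W_j=\partial_\xi(u-H^y)-\partial_\xi H$, it follows that
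$$|v(y+se_n)+b\kappa_ks|\le C_ys^{1+\alpha}.$$
Thus $\partial_nv(ke_1)=-b\kappa_k$. By Lemma \ref{log} there is $k\ge2$ with $\kappa_k\ge C_0+2$. Fix this $k$ and let $z=z^y$. By \eqref{pe}, for large $j$,
$$\ep(z)\ge p_1^y\ge\ep+\ep^2\ge\gamma+\gamma^2.$$

\emph{Step 6: conclusion.} In the original coordinates,
$$z_n=(1+k+o(1))d,\qquad|z|\le|x^0|+(k+o(1))\ell\le(2+k+o(1))\rho.$$
Since $d/\rho=\gamma\to0$ and $k\ge2$, one has $2z_n/|z|\ge(\frac32-o(1))\gamma\ge\gamma+\gamma^2$. Hence $\gamma(z)\ge\gamma+\gamma^2$ and $\rho(z)\le(k+2)\rho$. This is a contradiction for $j\ge k+2$.
\end{proof}

\begin{prop}\label{slope}
There is $L_1=L_1(n,\lambda,\Lambda,M)\ge L_0$ such that if $x\in\Gamma$ and $x_n\ge L_1\omega(|x|)|x|$, then Corollary \ref{loc} applies at $x$ and
$$|\nabla\psi(x')|\le L_1\omega(|x|).$$
\end{prop}

\begin{proof}
Let $L=\max\{L_*,3\log K\}$. Suppose that $x$ is $L$-steep, and let $z$ be given by Lemma \ref{step}. Since $\gamma(x)\le2$,
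$$\frac1{\gamma(z)}\le\frac1{\gamma(x)}-\frac1{1+\gamma(x)}\le\frac1{\gamma(x)}-\frac13.$$
By \eqref{omp},
$$\frac1{\omega(\rho(z))}\ge\frac1{\omega(\rho(x))}-\log K\ge\frac L{\gamma(x)}-\frac L3\ge\frac L{\gamma(z)}.$$
Thus $z$ is again $L$-steep. Repeating the argument makes $1/\gamma$ negative after finitely many steps. Hence there are no $L$-steep points.

Let $L_1=\max\{L_0,L+2\}$ and let $x$ be as in the statement. Then \eqref{det} holds with $\rho=|x|$ and $L_0$, so Corollary \ref{loc} applies. If $\nabla\psi(x')\ne0$, let $\gamma=\gamma(x)$. Since $x$ is not $L$-steep and $\rho(x)\le2|x|/\gamma$,
$$\frac L\gamma>\frac1{\omega(\rho(x))}\ge\frac1{\omega(|x|)}-\log\frac2\gamma\ge\frac1{\omega(|x|)}-\frac2\gamma.$$
Therefore $\gamma\le L_1\omega(|x|)<2x_n/|x|$, and so $\gamma=|\nabla\psi(x')|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tt}]
Take $\delta_0\le\delta_1/2$. The lower bound on $x_n$ follows from \eqref{dom}. Suppose that $x\in\Gamma$, $r=|x|$, and $d=x_n\ge16L_1\omega(r)r$. By \eqref{omp}, every $y\in\Gamma$ with $|y|\le2r$ and $y_n\ge d/2$ satisfies the hypothesis of Proposition \ref{slope}. Hence $\Gamma$ is a graph in $B_{d/16}(y)$, and its slope at $y$ is at most $2L_1\omega(r)\le d/(8r)$.

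Continue this graph from $x$ over the segment joining $x'$ to $0$. The height changes by at most $d/8$, so the conditions on $y$ persist. One reaches a point of $\Gamma$ on the positive $x_n$-axis. Corollary \ref{loc}(ii) at this point shows that $\Gamma$ misses a neighborhood of the origin, contrary to $0\in\overline\Gamma$.
\end{proof}

\section{Regularity}

\subsection{Theorem \ref{c1}}\label{secreg}

In a $C^1$ domain, Proposition \ref{slope} is available over every boundary point. Fix $\delta_0\le\frac1{10}$ so that the results of the previous section also hold for the ellipticity constants $\lambda/2$ and $2\Lambda$. In this subsection, $L_1$ refers to these constants and to the bound $4M$.

\begin{proof}[Proof of Theorem \ref{c1}]
For $z\in\partial D\cap B_{1/4}$, let
$$u_z(x)=4u\Big(z+\tfrac12\big(x',\,x_n+\nabla\varphi(z')\cdot x'\big)\Big).$$
By \eqref{modphi}, $u_z\in P(\sigma,4M)$ for an operator with constants $\lambda/2$, $2\Lambda$.

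Let $Z_0=B'_{r_0}\times(-r_0,r_0)$. Choose $r_0$ so small that $L_1\omega(4r_0)\le1$ and, by Theorem \ref{tt}, $|x_n|\le r_0/2$ on $\Gamma\cap Z_0$. Let $x\in\Gamma\cap Z_0$, $z=(x',\varphi(x'))$ and $g=x_n-\varphi(x')$. Then $x$ corresponds to the free boundary point $2ge_n$ of $u_z$, to which Proposition \ref{slope} applies. Hence $\Gamma$ is the graph of a function $\psi$ near $x$, and
\begin{equation}\label{loc2}
\begin{gathered}
|\nabla\psi(x')-\nabla\varphi(x')|\le C\omega(g),\\
|\nabla\psi(x')-\nabla\psi(y')|\le C\big(|x'-y'|/g\big)^\alpha\quad\text{for }|x'-y'|\le g/100.
\end{gathered}
\end{equation}
For $u_z$, the set $D\cap Z$ in Corollary \ref{loc}(ii) is connected, and it contains zeros of $u_z$ by part (i). Thus $u$ vanishes in a neighborhood of each point of the open vertical segment between $z$ and $x$. In particular, every vertical line meets $\Gamma\cap Z_0$ at most once.

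It follows that $\Gamma\cap Z_0$ is the graph of a $C^1$ function $\psi>\varphi$ over an open set $U\subset B'_{r_0}$. Set $\psi=\varphi$ outside $U$, and let $g=\psi-\varphi$. Since $\Gamma$ is relatively closed in $D$ and $|\psi|\le r_0/2$, the function $g$ is continuous. By \eqref{loc2}, $|\nabla g|\le C\omega(g)$ in $U$. As $\omega(0^+)=0$, this implies that $g\in C^1(B'_{r_0})$ and $\nabla g=0$ on $\{g=0\}$. After decreasing $r_0$ if necessary, $|\nabla g|\le1$.

The set $\{\varphi<x_n\le\psi\}$ does not meet $\Omega$. The set $Z_0\cap\{x_n>\psi\}$ is connected, is disjoint from $\Gamma$, and meets $\Omega$ because $0\in\overline\Gamma$. It therefore equals $\Omega\cap Z_0$.

Finally, let $s=|x'-y'|$ and $g=g(x')\ge g(y')$. By \eqref{loc2} and \eqref{modphi},
$$|\nabla\psi(x')-\nabla\psi(y')|\le C\omega(g)+\sigma(s),$$
where the first term is absent if $g=0$. If $s\ge g/100$, the right-hand side is at most $C\omega(s)$. If $s<g/100$, the left-hand side is at most $C\min\{\omega(g),(s/g)^\alpha\}$. This is again at most $C\omega(s)$, because
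$$\frac1{\omega(s)}\le\frac1{\omega(g)}+\log\frac gs\le\frac1{\omega(g)}+\frac1\alpha\Big(\frac gs\Big)^\alpha.\qedhere$$
\end{proof}

\subsection{Optimality}\label{secopt}

The example uses a single bend of the fixed boundary to tilt the free boundary. It is then shown that the tilt decays no faster than \eqref{om} allows. The following lemma locates the contact point.

\begin{lem}\label{con}
Let $u\ge0$ be a solution with $D=B_1^+$ and $\|u-H_{p,t}\|_{B_1}\le E$, where $\tau=|p|+|t|+E$ is universally small. If $t>C(E+\tau^2)$, then $u$ vanishes near the origin. If $t<-C(E+\tau^2)$, then $u>0$ in a half-ball centered at the origin. In particular, $0\in\overline\Gamma$ implies $|t|\le C(E+\tau^2)$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{up}. Let
$$P=x_n\big(\tfrac12\tilde bx_n-b(t+p\cdot x')\big),$$
with $\tilde b$ determined by $F(D^2P)=1$. By ellipticity $\tilde b=b(p)+O(\tau^2)$, and hence $|P-H_{p,t}|\le C\tau^2$ in $B_1^+$. Applying (F2) to $(P-u)^+\chi_{\{x_n>0\}}$ gives $u\ge P-C(E+\tau^2)x_n$ in $B^+_{1/2}$. This proves the second assertion.
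\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Let $\mu_0$ be a small universal constant. By \eqref{om}, there are $s\in[r,1]$ and $\mu\in(0,\mu_0]$ such that
\begin{equation}\label{choice}
\frac1\mu+\log\frac sr\le\frac C{\omega(r)},\qquad\text{and either }s=1\text{ or }\mu\le\sigma(s).
\end{equation}
Let $\varphi=\varphi(x_1)$ vanish for $x_1\ge-10s$, with $\varphi'$ affine on $[-11s,-10s]$ and $\varphi'=\mu$ for $x_1\le-11s$. Set $H=H_{\mu e_1,0}$. Since $\varphi-\mu x_1\le11\mu s$, one has $H\le C_2\mu^2s^2$ in $\{x_n\le\varphi\}$. By Perron's method \cite{CIL}, solve
$$\min\{u,1-F(D^2u)\}=0\quad\text{in }B_{20}\cap\{x_n>\varphi\}$$
with boundary data $(H-C_2\mu^2s^2)^+$, and extend $u$ by zero. Then $u$ is a non-negative solution in $B_{20}$, and by comparison
$$H-C_2\mu^2s^2\le u\le H.$$
In particular, $u$ is universally bounded.

By Lemma \ref{con} in $B_s(\pm se_1)$, the function $u$ vanishes near $se_1$ and is positive in a half-ball centered at $-se_1$. By connectedness, the segment joining these points meets $\overline\Gamma$. Move the origin to such a point. In the new coordinates, $\varphi=0$ for $|x'|\le9s$ and $|\varphi'|\le\mu$. By \eqref{choice}, the restriction of $u$ to $B_1$ belongs to $P(\sigma,M)$. If $s=1$, then $\varphi=0$ in $B_1'$, and it may be replaced by zero. If $s<1$ and $\sigma$ is concave, then \eqref{modphi} holds, since $\mu\min(1,t/s)\le\sigma(t)$.

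Let $s_k=8s\theta^k$. It is claimed that for suitable universal $\theta,A,C_3$ there are $p_k$, with $p_0=\mu e_1$, such that
\begin{equation}\label{ind}
\|u-H_{p_k,0}\|_{B_{s_k}}\le A|p_k|^2s_k^2,\qquad|p_{k+1}-p_k|\le C_3|p_k|^2.
\end{equation}
The first inequality for $k=0$ follows from Lemma \ref{con}. Suppose that it holds for some $k$ with $0<|p_k|\le\mu_1$, where $\mu_1$ is small in terms of $\theta$ and $A$. Apply Lemma \ref{app}(ii) in $B_{s_k}$, with $\tau=C|p_k|$ and $E\le A|p_k|^2$. Then use Lemma \ref{con} in $B_{s_{k+1}}$ to remove the translation parameter. This gives $p_{k+1}$ with
$$s_{k+1}^{-2}\|u-H_{p_{k+1},0}\|_{B_{s_{k+1}}}\le C(\theta^{\bar\alpha}A+\theta^{-2})|p_k|^2\le\tfrac12A|p_k|^2,$$
provided $\theta$ is chosen small and then $A$ large. The second inequality in \eqref{ind} now follows from \eqref{norm}. For small $\mu_1$, it implies the first inequality for $k+1$, and also
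\begin{equation}\label{rec}
\Big|\frac1{|p_{k+1}|}-\frac1{|p_k|}\Big|\le2C_3,\qquad|p_{k+1}|\le2|p_k|.
\end{equation}

Let $\theta s_k/8\le\varrho\le s_k/8$ and $x'=\varrho p_k/|p_k|$. By Lemma \ref{up}, $u$ vanishes near $(x',\frac12|p_k|\varrho)$. By Lemma \ref{app}(i), it is positive at $(x',C|p_k|s_k)$. Hence
\begin{equation}\label{pt}
\Gamma\text{ contains a point with }|x'|=\varrho\text{ and }\tfrac12|p_k|\varrho\le x_n\le C|p_k|s_k.
\end{equation}
Theorem \ref{tt} with $\sigma=0$, applied to $u(s_0x)/s_0^2$, now yields $|p_k|\le C_4/(1+k)$. On the other hand, \eqref{rec} gives $|p_k|\le2\mu$ when $k\le1/(4C_3\mu)$. In either range $|p_k|\le C\mu$. Thus $|p_{k+1}|\le\mu_1$ if $\mu_0$ is small, and the induction continues for all $k$.

Choose $k$ such that $\theta s_k/8<r\le s_k/8$. Then $k\le C\log(s/r)$, and by \eqref{rec} and \eqref{choice},
$$\frac1{|p_k|}\le\frac1\mu+2C_3k\le\frac C{\omega(r)}.$$
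The theorem follows from \eqref{pt} with $\varrho=r$.
\end{proof}

\end{document}
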